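\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{contents}[theorem]{Contents}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}

\title[Lattice actions on aspherical manifolds]{Lattice actions on aspherical manifolds and Newman's theorem for profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S20, 20E18, 22E40}

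\begin{document}

\begin{abstract}
We show that a profinite group which behaves mod $q$ like a closed manifold, and has no normal pro-$q'$ subgroups, has no outer automorphisms of order $q$ near the identity. From this we obtain the dimension bound predicted by the Zimmer program, at the level of first homology, for all closed aspherical manifolds whose fundamental group is good in the sense of Serre. For example, let a subgroup of finite index in $\SL_n(\Z)$, $n\ge3$, act on such a manifold by homeomorphisms. Then it acts through a finite group on $H_1$ if the dimension is less than $n$, and on all of the homology if the Euler characteristic is not zero. When the fundamental group is virtually compact special, in both cases a subgroup of finite index acts by maps homotopic to the identity.
\end{abstract}

\maketitle

\section{Introduction}

\begin{notation}
Let $\bG\subseteq\GL_N$ be a non-trivial simply connected semisimple algebraic group over $\Q$, and let $n(\bG)$ be the least dimension of a non-trivial representation of $\bG$ over $\Q$. For every group $\Gamma$ let $\wh\Gamma$ be its profinite completion. Let $\Lambda$ be a subgroup of finite index in $\bG(\Z)$. We assume throughout that $\Lambda$ has the congruence subgroup property, by which we mean that the natural map
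\[
\wh\Lambda\longrightarrow\bG(\wh\Z)=\prod_p\bG(\Z_p)
\]
has finite kernel and open image. This holds for $\SL_n$ when $n\ge3$, where $n(\bG)=n$, and for $\mathrm{Sp}_{2n}$ when $n\ge2$ (see \cite{BMS}). Many other cases are surveyed in \cite{PR}.

Let $M$ be a closed connected aspherical topological manifold of dimension $d\ge1$, let $\pi$ be its fundamental group, and let
\[
\rho:\Lambda\longrightarrow\Out(\pi)
\]
be a homomorphism. The target is the group of homotopy classes of self-equivalences of $M$, so every action of $\Lambda$ on $M$ by homeomorphisms gives such a $\rho$. The vectors with finite $\Lambda$-orbit form a subspace of $H_1(M,\Q)$. Let $m(\rho)$ be its codimension.
\end{notation}

\begin{definition}
A group $\Gamma$ is \emph{good} if the map $H^i(\wh\Gamma,W)\to H^i(\Gamma,W)$ is bijective for all $i$ and all finite $\Gamma$-modules $W$ (see \cite[I.2.6]{Se1}). By Shapiro's lemma this property passes to subgroups of finite index.
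\end{definition}

The purpose of this note is to prove the following:

\begin{theorem}\label{main}
Assume that $\pi$ is good.
\begin{enumerate}
\item[(i)] We have $m(\rho)\le d$. If $d<n(\bG)$, then $\Lambda$ acts on $H_1(M,\Z)$ through a finite group.
\item[(ii)] If $m(\rho)=d$ and $\pi$ is residually finite, then $\pi\cong\Z^d$.
\item[(iii)] If $\chi(M)\ne0$, then $\Lambda$ acts on $H_*(M,\Z)$ through a finite group, whatever $d$ is.
\end{enumerate}
\end{theorem}

The hypothesis holds when $\pi$ is virtually polycyclic or virtually compact special, and it is inherited by the total space of a bundle from its base and fibre (see \cite{Se1}, \cite{MZ}). For virtually compact special $\pi$ we will deduce that $\rho$ itself has finite image if $d<n(\bG)$ or $\chi(M)\ne0$ (Theorem \ref{special}).

The question comes from the Zimmer program. Smooth actions of finite index subgroups of $\SL_n(\Z)$ in dimensions below $n-1$ are finite, by Brown, Fisher and Hurtado \cite{BFH}. For actions by homeomorphisms this is known on the circle, by Witte \cite{Wi}, but it is open in general. Ye \cite{Ye} studied the conjecture that every action of $\SL_n(\Z)$ on a closed aspherical manifold of dimension less than $n$ is finite. He proved it when $\rho$ is trivial and when $\pi$ is nilpotent. His work, like that of Weinberger \cite{We} on tori and of Bridson and Vogtmann \cite{BV} on spheres, depends on the finite subgroups of $\SL_n(\Z)$, so it does not apply to torsion-free lattices. The homomorphism $\rho$ was understood in cases where there is a structure theory for $\Out(\pi)$. See Farb and Masur \cite{FM} for surfaces, Farb and Shalen \cite{FS} for the action on the homology of a $3$-manifold, and Wade \cite{Wa} for the related case of right-angled Artin groups. Theorem \ref{main} holds in every dimension and needs no such theory.

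It does not settle the full conjecture for homeomorphisms. We say nothing about homotopically trivial actions, or about groups $\pi$ which are not good. When $\chi(M)=0$ the theorem controls only the first homology.

The proof uses the fact that $\wh\Lambda$ has elements of finite order arbitrarily close to the identity, even if $\Lambda$ is torsion-free. This is the well-known reason why $\Lambda$ itself is not good (see \cite{GJZ}). These elements do not act on $M$, but they define outer automorphisms of $\wh\pi$, and if $\pi$ is good then $\wh\pi$ has the cohomology of a closed manifold. Newman's theorem \cite{Ne} says that a closed connected manifold has no non-trivial periodic homeomorphisms with small orbits. We prove a counterpart for profinite groups (Theorem \ref{newman}) by combining the profinite form of Smith theory, due to Scheiderer \cite{Sch} and Henn \cite{He}, with Glauberman's $Z^*$-theorem. Smith theory has been applied to completions of good groups before, by P\'al \cite{Pa} and by Boggi and Zalesskii \cite{BZ}, in order to show that their finite $p$-subgroups come from the discrete group. Our last step, from vanishing of twisted homology to finiteness for a free abelian cover, is the argument of Dwyer and Fried \cite{DF}, carried out in positive characteristic.

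\begin{contents}
Section 2 introduces the class of profinite groups we work with and states Theorem \ref{newman}. In Section 3 we compute the cohomology of the fixed subgroup of a periodic automorphism close to the identity. In Section 4 we deduce that such an automorphism is trivial, and then treat outer automorphisms. Section 5 contains the proofs of Theorem \ref{main} and of its consequence for special groups.
\end{contents}

\section{Groups of manifold type}

\begin{notation}
Fix a prime $q$. Subgroups of profinite groups are closed, and homomorphisms and cohomology are continuous. For a profinite group $G$ we write $H^*(G)$ for $H^*(G,\F_q)$, and $O_{q'}(G)$ for the largest normal subgroup of $G$ whose order is prime to $q$. Conjugation by $g$ is denoted by $\inn(g)$. If $G$ is topologically finitely generated, then its open characteristic subgroups $V$ form a base of neighbourhoods of the identity. In this case $\Aut(G)$ and $\Out(G)$ are profinite, and the kernels of their maps to $\Aut(G/V)$ and $\Out(G/V)$ are open.
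\end{notation}

\begin{definition}\label{type}
A topologically finitely generated profinite group $G$ is \emph{of manifold type at $q$} if
\begin{enumerate}
\item[(a)] $\cd_q(G)<\infty$ and $H^*(G)$ is finite, and
\item[(b)] there is a non-zero class $\omega\in H^*(G)$ which restricts to zero on every open subgroup whose index is divisible by $q$.
\end{enumerate}
By (a) such a group has no element of order $q$.
\end{definition}

\begin{lemma}\label{example}
Assume that $\pi$ is good, and that either $q=2$ or $M$ is orientable. Then $G=\wh\pi/O_{q'}(\wh\pi)$ is of manifold type at $q$, and $O_{q'}(G)=1$.
\end{lemma}

\begin{proof}
The last claim is clear. Let $W$ be a finite $G$-module killed by $q$. The Hochschild--Serre spectral sequence and goodness give
\[
H^*(G,W)\cong H^*(\wh\pi,W)\cong H^*(M,W).
\]
This proves (a). An open subgroup $G'\le G$ corresponds to a connected cover $M'\to M$ of degree $[G:G']$. In the same way the restriction $H^d(G)\to H^d(G')$ is identified with the pull-back $H^d(M,\F_q)\to H^d(M',\F_q)$. The latter is multiplication by the degree on $\F_q$. So we may take $\omega$ to be a generator of $H^d(G)$.
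\end{proof}

The general result behind Theorem \ref{main} is:

\begin{theorem}\label{newman}
Let $G$ be of manifold type at $q$, with $O_{q'}(G)=1$. Then $\Aut(G)$ and $\Out(G)$ have open subgroups which contain no element of order $q$.
\end{theorem}

The condition on $O_{q'}(G)$ is needed, as $G=\wh\Z$ shows. The proof occupies Sections 3 and 4, where $G$ always denotes a group satisfying these hypotheses.

\section{The fixed subgroup}

\begin{notation}\label{flat}
The finite ring $H^*(G)$ is the direct limit of the cohomology rings of the finite quotients of $G$. Hence we may fix an open characteristic subgroup $U$ such that $H^*(G/U)\to H^*(G)$ is surjective. We also fix a graded subspace $B\subseteq H^*(G/U)$ which maps isomorphically onto $H^*(G)$.

Let $V$ be any open characteristic subgroup. The set $\{g^q\mid g\in G-V\}$ is compact and does not contain $1$. So we may choose an open characteristic subgroup $V^\flat\le V$ such that
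\[
g^q\in V^\flat\quad\Longrightarrow\quad g\in V.
\tag{3.1.1}
\]
\end{notation}

\begin{lemma}\label{LH}
Let $E$ be a profinite group containing $G$ as an open normal subgroup of index $q$. Assume that the projection $G\to G/U$ extends to a homomorphism $\theta:E\to G/U$. Then the map
\[
B\otimes H^*(E/G)\longrightarrow H^*(E),\qquad b\otimes r\mapsto\theta^*(b)\cup r,
\]
is bijective, and $E$ contains an element of order $q$.
\end{lemma}

\begin{proof}
The subspace $\theta^*(B)$ restricts isomorphically onto $H^*(G)$. Hence $E/G$ acts trivially on $H^*(G)$, and the Hochschild--Serre spectral sequence degenerates by multiplicativity. This gives the first claim. In particular $H^i(E)\ne0$ for all $i$. By Serre's theorem \cite{Se2}, a profinite group without elements of order $q$ has the same $q$-cohomological dimension as its open subgroups. Since $\cd_q(G)<\infty$, the second claim follows.
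\end{proof}

We will use the localization theorem of Smith theory in the following form. It is the rank one case of the main theorem of \cite{He}; see also \cite{Sch}.

\begin{theorem}\label{henn}
Let $E$ be a profinite group such that $H^*(E)$ is a finitely generated algebra and $E$ has no subgroup isomorphic to $(\Z/q)^2$. Then the restriction map
\[
H^i(E)\longrightarrow\prod_{A}H^i(C_E(A))^{N_E(A)}
\]
is bijective for all large $i$. Here $A$ runs through representatives of the conjugacy classes of subgroups of order $q$.\qed
\end{theorem}

\begin{proposition}\label{fixed}
Let $\alpha\in\Aut(G)$ satisfy $\alpha^q=1$ and act trivially on $G/U^\flat$. Let $G^\alpha$ be its fixed subgroup. Then the restriction $H^*(G)\to H^*(G^\alpha)$ is bijective.
\end{proposition}

\begin{proof}
Let $E=G\rtimes\langle t\rangle$, where $t$ has order $q$ and acts by $\alpha$. Put $R=H^*(E/G)$. The rule $gt^i\mapsto gU^\flat$ defines a homomorphism $E\to G/U^\flat$. Let $\theta$ be its composite with the projection to $G/U$. By Lemma \ref{LH} we may identify $H^*(E)$ with $H^*(G)\otimes R$ as an $R$-module, so it is a finitely generated algebra. Every finite $q$-subgroup of $E$ embeds in $E/G$. Hence Theorem \ref{henn} applies.

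Let $A\le E$ have order $q$. It maps isomorphically onto $E/G$, so
\[
N_E(A)=C_E(A)=C_G(A)\times A,\qquad H^*(C_E(A))=H^*(C_G(A))\otimes R.
\]
Choose the generator of $A$ of the form $gt$. From $(gt)^q=1$ we get $g^q\in U^\flat$, and so $g\in U$ by (3.1.1). Thus $\theta$ is trivial on $A$, and the restriction of $\theta$ to $C_G(A)\times A$ factors through the first factor. It follows that the map in Theorem \ref{henn} is $f\otimes\mathrm{id}_R$, where
\[
f:H^*(G)\longrightarrow\prod_AH^*(C_G(A))
\]
is given by restriction.

The space $R$ is non-zero in every degree $i\ge0$. So if $f$ had a non-zero kernel or cokernel, then $f\otimes\mathrm{id}_R$ would have one in all large degrees. Therefore $f$ is bijective. In degree zero this says that the product has only one factor, which we may take to be $A=\langle t\rangle$. Since $C_G(t)=G^\alpha$, the claim follows.
\end{proof}

\section{Newman's theorem}

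We need the $Z^*$-theorem. For $q=2$ it is due to Glauberman \cite{Gl}. For odd $q$ it depends on the classification of finite simple groups (see \cite{GR}). The odd case enters the proof of Theorem \ref{main} only in part (ii).

\begin{theorem}\label{zstar}
Let $H$ be a finite group, $T$ a Sylow $q$-subgroup, and $x\in T$ an element of order $q$. If $x$ is the only conjugate of $x$ lying in $T$, then the image of $x$ in $H/O_{q'}(H)$ is central.\qed
\end{theorem}

\begin{proposition}\label{aut}
Let $\alpha\in\Aut(G)$ satisfy $\alpha^q=1$ and act trivially on $G/U^\flat$. Then $\alpha=1$.
\end{proposition}

\begin{proof}
By Proposition \ref{fixed} the class $\omega$ of Definition \ref{type} does not vanish on $G^\alpha$. So every open subgroup containing $G^\alpha$ has index prime to $q$. Hence $G^\alpha$ contains a Sylow $q$-subgroup $S$ of $G$. Let $E=G\rtimes\langle t\rangle$ be as above. Then $T=S\times\langle t\rangle$ is a Sylow $q$-subgroup of $E$. As $S$ is torsion-free, $t$ is the only element of order $q$ in $T\cap Gt$.

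Let $W$ be an open characteristic subgroup of $G$, and let $t'$ be a conjugate of $t$ lying in $TW$. By Sylow's theorem for the group $TW$, there is a $y\in TW$ with $yt'y^{-1}\in T$. This element has order $q$ and lies in $Gt$, so it equals $t$. Since $t$ is central in $T$, we obtain $t'\equiv t$ modulo $W$. By Theorem \ref{zstar}, the image of $t$ in $E/W$ is central modulo $O_{q'}(E/W)$.

Let $J$ be the closed normal subgroup of $G$ generated by the elements $g^{-1}\alpha(g)$, $g\in G$. We have shown that the image of $J$ in every $G/W$ has order prime to $q$. Therefore $J\le O_{q'}(G)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{newman}]
Proposition \ref{aut} gives the claim for $\Aut(G)$. Let $Z$ be the centre of $G$. It is a pro-$q$ group because $O_{q'}(G)=1$. It is also torsion-free and of finite cohomological dimension, so $Z\cong\Z_q^r$ for some finite $r$.

Put $V=U^\flat$. For an open characteristic subgroup $W$, let $Z_W\le G$ be the preimage of the centre of $G/W$. These compact groups decrease with $W$ and their intersection is $Z$. Hence we may choose $W$ so small that
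\[
W\le V^\flat,\qquad Z_W\le ZV^\flat,\qquad W\cap Z\le Z^{q^2}.
\]
Consider an outer automorphism of order dividing $q$ whose image in $\Out(G/W)$ is trivial. It suffices to show that it is trivial.

Represent it by an automorphism $\alpha$ which is the identity on $G/W$. Then $\alpha^q=\inn(\gamma)$ for some $\gamma\in Z_W$. After multiplying $\gamma$ by a central element we may assume that $\gamma\in V^\flat$. The restriction of $\alpha$ to $Z$ has finite order and is congruent to the identity modulo $q^2$. So it is the identity, by Minkowski's lemma. Since $\alpha$ commutes with $\inn(\gamma)$, we have $\alpha(\gamma)=\gamma z$ with $z\in Z$. Then $\gamma=\alpha^q(\gamma)=\gamma z^q$, so $z=1$.

We now have $\alpha^q=\inn(\gamma)$ and $\alpha(\gamma)=\gamma$. Consequently there is a profinite group $E$, containing $G$ as an open normal subgroup of index $q$, which is generated by $G$ and an element $t$ with
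\[
tgt^{-1}=\alpha(g)\quad(g\in G),\qquad t^q=\gamma.
\]
The rule $gt^i\mapsto gV^\flat$ is a homomorphism $E\to G/V^\flat$, and $V^\flat\le U$. By Lemma \ref{LH} the group $E$ has an element of order $q$. It does not lie in $G$, so after taking a power we may write it as $gt$. Applying the homomorphism gives $g^q\in V^\flat$, whence $g\in V$. The automorphism $\inn(g)\circ\alpha$ therefore has order dividing $q$ and is trivial on $G/V=G/U^\flat$. By Proposition \ref{aut} it is the identity, so $\alpha$ is inner.
\end{proof}

\section{Applications to lattice actions}

\begin{notation}\label{setup}
By \cite[Theorem 16.2]{BMS}, the congruence subgroup property implies superrigidity: every finite-dimensional representation of $\Lambda$ over $\Q$ agrees on a subgroup of finite index with an algebraic representation of $\bG$. As $\Lambda$ is finitely generated, it follows that its subgroups of finite index have finite abelianization.

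None of our claims changes if $\Lambda$ is replaced by a subgroup of finite index. So we assume from now on that $\wh\Lambda$ is an open subgroup of $\bG(\wh\Z)$, and that the action on $H_*(M,\Q)$ is the restriction of an algebraic representation. For almost all $p$ we regard the factor $\bG(\Z_p)$ as a subgroup of $\wh\Lambda$.

Write $H_1(M,\Q)=V_0\oplus V_1$, where $V_0$ is the space of invariants and $V_1$ is the sum of the non-trivial irreducible subrepresentations. Subgroups of finite index in $\Lambda$ are Zariski dense in $\bG$, so $V_0$ is the space of vectors with finite orbit. Hence $m=m(\rho)$ is the dimension of $V_1$, and either $m=0$ or $m\ge n(\bG)$. Let $A\cong\Z^m$ be the image of $\pi$ in $V_1$, let $\phi:\pi\to A$ be the projection, and let $K$ be its kernel. The group of coinvariants $A_\Lambda$ is finite.
\end{notation}

\begin{lemma}\label{image}
Let $L$ be a $\Lambda$-stable lattice in an algebraic representation of $\bG$ over $\Q$. If $\bG(\Z_p)\le\wh\Lambda$, then $\Lambda$ and $\bG(\Z_p)$ have the same image in $\GL(L/pL)$.
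\end{lemma}

\begin{proof}
The map $\wh\Lambda\to\GL(L\otimes\Z_p)$ is the projection to $\bG(\Z_p)$ followed by the algebraic representation, since both maps are continuous and they agree on $\Lambda$. Hence $\wh\Lambda$ and its factor $\bG(\Z_p)$ have the same image. The claim follows as $\Lambda$ is dense in $\wh\Lambda$.
\end{proof}

\begin{lemma}\label{generate}
For every prime $q$ there are infinitely many primes $p$ such that $\bG(\Z_p)$ is generated by elements of order dividing $q^2$.
\end{lemma}

\begin{proof}
Choose a number field which splits $\bG$ and contains a root of unity $\zeta$ of order $q^2$. Infinitely many primes $p$ split completely in it. For all but finitely many of these, $\bG(\Z_p)$ is the group of $\Z_p$-points of a simply connected Chevalley group. It is then generated by root subgroups (see \cite[\S8]{St}), and therefore by homomorphic images of $\SL_2(\Z_p)$.

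Let $h=\operatorname{diag}(\zeta,\zeta^{-1})\in\SL_2(\Z_p)$. Since $\zeta^2-1$ is a unit, every elementary matrix has the form $h\cdot uh^{-1}u^{-1}$ with $u$ elementary. Thus the conjugates of $h$ generate $\SL_2(\Z_p)$.
\end{proof}

Until the end of the proof of Theorem \ref{main} we assume that $\pi$ is good. Let $q=2$, or let $q$ be any prime if $M$ is orientable. Put $N=O_{q'}(\wh\pi)$ and $G=\wh\pi/N$. As $N$ is characteristic, $\rho$ induces a continuous homomorphism $\wh\Lambda\to\Out(G)$.

\begin{proposition}\label{factors}
There is an infinite set $P$ of primes different from $q$ such that for every $p\in P$:
\begin{enumerate}
\item[(i)] the factor $\bG(\Z_p)$ lies in $\wh\Lambda$ and has trivial image in $\Out(G)$;
\item[(ii)] the image of $N$ in $\wh A=\prod_\ell A\otimes\Z_\ell$ contains $A\otimes\Z_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{example} and Theorem \ref{newman}, the group $\Out(G)$ has an open subgroup without elements of order $q$. Its preimage in $\wh\Lambda$ is open, so it contains $\bG(\Z_p)$ for almost all $p$. Let $P$ consist of those among these primes which satisfy the conclusion of Lemma \ref{generate} and do not divide $q\,|A_\Lambda|$. Claim (i) is then clear.

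Let $\overline A$ be the cokernel of $N\to A/pA$. It is a $\wh\Lambda$-equivariant quotient of the abelianization of $G$, so $\bG(\Z_p)$ acts trivially on it by (i). By Lemma \ref{image} the same holds for $\Lambda$. Thus $\overline A$ is a quotient of $A_\Lambda/pA_\Lambda=0$. Every closed subgroup of $\wh A$ is the product of its Sylow subgroups, so (ii) follows from Nakayama's lemma.
\end{proof}

\begin{proposition}\label{finite}
Let $\pi'\le\pi$ have finite index and put $K'=K\cap\pi'$. Then $H_*(K',\F_q)$ is finite-dimensional, and $H_j(K',\F_q)=0$ for all $j>d-m$.
\end{proposition}

\begin{proof}
Let $k$ be an algebraic closure of $\F_q$, let $A'=\phi(\pi')\cong\Z^m$, and let $R=k[A']$. The group $\pi'$ has a finite classifying space. So there is a bounded complex $C$ of finitely generated free $R$-modules such that
\[
H_*(C)=H_*(K',k),\qquad H_*(C\otimes_Rk_\psi)=H_*(\pi',k_\psi)
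\]
for every character $\psi:A'\to k^*$. Let $\Sigma$ be the set of those $\psi$ for which the second group is non-zero. By Nakayama's lemma $\Sigma$ is the support of the finitely generated $R$-module $H_*(C)$. In particular it is Zariski closed in the torus $\operatorname{Hom}(A',k^*)$.

The group $N'=N\cap\wh{\pi'}$ has finite index in $N$. Let $p\in P$ be prime to this index. By Proposition \ref{factors}(ii), the image of $N'$ in $\wh{A'}$ contains the whole Sylow $p$-subgroup. So if $p$ divides the order of $\psi$, then $\psi$ is non-trivial on $N'$. Let $F\subset k$ be a finite field containing the values of $\psi$. Since $N'$ has order prime to $q$, we get $H^*(N',F_{\psi^{-1}})=0$. The Hochschild--Serre spectral sequence and the goodness of $\pi'$ now give
\[
H^*(\pi',F_{\psi^{-1}})=H^*(\wh{\pi'},F_{\psi^{-1}})=0.
\]
Dualizing and extending scalars, we see that $\psi\notin\Sigma$. Hence there are infinitely many primes $p\ne q$ which divide the order of no element of $\Sigma$.

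Suppose that $\Sigma$ is infinite. Then for some $a\in A'$ the function $\psi\mapsto\psi(a)$ is non-constant on an irreducible component of $\Sigma$. Its image is constructible, so it omits only finitely many elements of $k^*$. Therefore it contains a root of unity of order $p$ for all large $p$, which is a contradiction. So $\Sigma$ is finite and $H_*(C)$ is finite-dimensional.

Let $s$ be the largest integer with $H_s(C)\ne0$, and choose $\psi$ such that $k_\psi$ embeds in $H_s(C)$. The Koszul resolution shows that $\Tor^R_m(H_s(C),k_\psi)\ne0$ and that $\Tor_i^R(-,k_\psi)=0$ for $i>m$. In the spectral sequence
\[
\Tor_i^R(H_j(C),k_\psi)\Longrightarrow H_{i+j}(\pi',k_\psi)
\]
no non-zero differential enters or leaves the position $(m,s)$. Hence $H_{m+s}(\pi',k_\psi)\ne0$, and so $m+s\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Apply Proposition \ref{finite} with $q=2$ and $\pi'=\pi$. Since $H_0(K,\F_2)\ne0$, we get $m\le d$. If $d<n(\bG)$ this forces $m=0$, so $\Lambda$ acts trivially on $H_1(M,\Q)$. Only finitely many automorphisms of a finitely generated abelian group become trivial after tensoring with $\Q$, so the claim follows.

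(ii) If $m=d$, then $K$ is $\F_2$-acyclic by Proposition \ref{finite}. So $\phi$ induces an isomorphism $H^*(\Z^d,\F_2)\to H^*(M,\F_2)$. Therefore the Bockstein $H^{d-1}(M,\F_2)\to H^d(M,\F_2)$ vanishes, which means that $M$ is orientable. Proposition \ref{finite} now applies to every prime $q$. It gives $H_1(K\cap\pi',\F_q)=0$ for all $q$ and all subgroups $\pi'$ of finite index.

Suppose that $K\ne1$. As $\pi$ is residually finite, it has a finite quotient in which the image of $K$ contains a subgroup of some prime order $q$. Let $\pi'$ be the preimage of this subgroup. Then $K\cap\pi'$ maps onto $\Z/q$, a contradiction. Hence $\phi$ is an isomorphism.

(iii) Take $q=2$. We first show that $N=1$. Otherwise $\wh\pi$ has a finite quotient $Q$ in which the image $\overline N$ of $N$ is non-trivial. Let $W\ne0$ be the kernel of $\F_2[Q]\to\F_2[Q/\overline N]$. As $N$ has odd order, we have $W^N=0$, and so $H^*(N,W)=0$. Then $H^*(\pi,W)=H^*(\wh\pi,W)=0$. Taking Euler characteristics gives $\chi(M)\dim W=0$, which is false. Thus $G=\wh\pi$.

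Let $L$ be the quotient of $H_j(M,\Z)$ by its torsion subgroup, and let $p\in P$. By goodness $H^j(M,\F_p)=H^j(\wh\pi,\F_p)$, and $\wh\Lambda$ acts on this group through $\Out(\wh\pi)$. So $\bG(\Z_p)$ acts trivially on it by Proposition \ref{factors}(i). It then acts trivially on $L/pL$, which is a subquotient of the dual. By Lemma \ref{image} the group $\Lambda$ acts trivially on $L/pL$. This holds for infinitely many $p$, so $\Lambda$ acts trivially on $L$, and we conclude as in (i).
\end{proof}

\begin{remark}
The action of $\SL_n(\Z)$ on the torus $T^n$ shows that the bound in (i) is sharp. Blowing up the origin, as in the examples of Katok and Lewis, gives an action on $T^n\#\mathbb{RP}^n$ with infinite image on $H_1$. For even $n$ this manifold has Euler characteristic $-1$, so (iii) needs asphericity. Nor can manifolds be replaced by finite aspherical complexes with good fundamental group: for the diagonal action on $T^n\vee T^n$ we have $m=2n$, while the dimension is $n$ and the Euler characteristic is $-1$.
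\end{remark}

\begin{notation}\label{facts}
Suppose now that $\pi$ is virtually compact special, that is, some subgroup of finite index is the fundamental group of a compact special cube complex. We use the following known facts.
\begin{enumerate}
\item[(1)] There are a characteristic subgroup $\Gamma\le\pi$ of finite index, a finitely generated right-angled Artin group $H$, and a subgroup $H'\le H$ of finite index $D$, such that $\Gamma$ is a retract of $H'$ (Haglund and Wise \cite{HW}).
\item[(2)] The group $\pi$ is good (see \cite{MZ}).
\item[(3)] For every prime $p$, two elements of $H$ which are conjugate in all finite $p$-quotients are conjugate in $H$ (Toinet \cite{To}).
\item[(4)] The group $\Out(\Gamma)$ is residually finite, and every automorphism of $\Gamma$ preserving all conjugacy classes is inner (Antol\'{\i}n, Minasyan and Sisto \cite{AMS}).
\end{enumerate}
\end{notation}

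\begin{theorem}\label{special}
Assume that $\pi$ is virtually compact special, and that either $d<n(\bG)$ or $\chi(M)\ne0$. Then every homomorphism $\rho:\Lambda\to\Out(\pi)$ has finite image. In particular, for every action of $\Lambda$ on $M$ by homeomorphisms, a subgroup of finite index acts by maps homotopic to the identity.
\end{theorem}

\begin{proof}
Let $I$ be the image of the restriction map $\Aut(\pi)\to\Out(\Gamma)$. The inner automorphisms of $\pi$ map onto a finite normal subgroup $I_0$ of $I$, so $\rho$ induces a map $\Lambda\to I/I_0$. By (4) some subgroup of finite index in $I$ meets $I_0$ trivially, and so embeds in $I/I_0$ with finite index. After shrinking $\Lambda$ we therefore get a homomorphism $\rho':\Lambda\to\Out(\Gamma)$ such that each $\rho'(\lambda)$ is represented by the restriction of a representative of $\rho(\lambda)$.

The cover of $M$ with fundamental group $\Gamma$ satisfies the same hypothesis on the dimension or the Euler characteristic. By (2) and Theorem \ref{main} we may shrink $\Lambda$ again so that it acts trivially on $H_1(\Gamma,\Z)$.

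Choose a prime $p$ which does not divide the order of the abelianization of $\Lambda$, and let $\Gamma_p$ be the pro-$p$ completion of $\Gamma$. The kernel of $\Out(\Gamma_p)\to\GL(H_1(\Gamma,\F_p))$ is a pro-$p$ group, and $\Lambda$ has no non-trivial finite $p$-quotient. So $\Lambda$ has trivial image in $\Out(\Gamma_p)$. Let $\alpha\in\Aut(\Gamma)$ represent an element of $\rho'(\Lambda)$ and let $g\in\Gamma$. Then $\alpha(g)$ and $g$ are conjugate in every finite $p$-quotient of $\Gamma$, and hence in every finite $p$-quotient of $H$. By (3) they are conjugate in $H$.

A conjugacy class of $H$ splits into at most $D$ orbits under conjugation by $H'$. Two elements of the retract $\Gamma$ which are conjugate in $H'$ are conjugate in $\Gamma$. Therefore every orbit of $\Lambda$ on the set of conjugacy classes of $\Gamma$ has at most $D$ elements. Being finitely generated, $\Lambda$ has only finitely many subgroups of index at most $D$. Their intersection $\Lambda_0$ has finite index and preserves every conjugacy class. By (4) it lies in the kernel of $\rho'$.

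It follows that every element of $\rho(\Lambda_0)$ is represented by an automorphism of $\pi$ which is the identity on $\Gamma$. The group of such automorphisms is virtually abelian, since those which are also the identity on $\pi/\Gamma$ form the abelian group of cocycles $Z^1(\pi/\Gamma,Z(\Gamma))$. So $\rho(\Lambda_0)$ is virtually abelian. As subgroups of finite index in $\Lambda$ have finite abelianization, $\rho(\Lambda_0)$ is finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} Y. Antol\'{\i}n, A. Minasyan and A. Sisto, \emph{Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. \textbf{10} (2016).

\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES \textbf{33} (1967).

\bibitem{BZ} M. Boggi and P. Zalesskii, \emph{Finite subgroups of the profinite completion of good groups}, Bull. London Math. Soc. \textbf{57} (2025).

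\bibitem{BV} M. Bridson and K. Vogtmann, \emph{Actions of automorphism groups of free groups on homology spheres and acyclic manifolds}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem{BFH} A. Brown, D. Fisher and S. Hurtado, \emph{Zimmer's conjecture for actions of $\SL(m,\Z)$}, Invent. Math. \textbf{221} (2020).

\bibitem{DF} W. Dwyer and D. Fried, \emph{Homology of free abelian covers, I}, Bull. London Math. Soc. \textbf{19} (1987).

\bibitem{FM} B. Farb and H. Masur, \emph{Superrigidity and mapping class groups}, Topology \textbf{37} (1998).

\bibitem{FS} B. Farb and P. Shalen, \emph{Lattice actions, $3$-manifolds and homology}, Topology \textbf{39} (2000).

\bibitem{Gl} G. Glauberman, \emph{Central elements in core-free groups}, J. Algebra \textbf{4} (1966).

\bibitem{GJZ} F. Grunewald, A. Jaikin-Zapirain and P. Zalesskii, \emph{Cohomological goodness and the profinite completion of Bianchi groups}, Duke Math. J. \textbf{144} (2008).

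\bibitem{GR} R. Guralnick and G. Robinson, \emph{On extensions of the Baer--Suzuki theorem}, Israel J. Math. \textbf{82} (1993).

\bibitem{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008).

\bibitem{He} H.-W. Henn, \emph{Centralizers of elementary abelian $p$-subgroups and mod-$p$ cohomology of profinite groups}, Duke Math. J. \textbf{91} (1998).

\bibitem{MZ} A. Minasyan and P. Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. \textbf{91} (2016).

\bibitem{Ne} M. H. A. Newman, \emph{A theorem on periodic transformations of spaces}, Quart. J. Math. \textbf{2} (1931).

\bibitem{Pa} A. P\'al, \emph{The real section conjecture and Smith's fixed point theorem for pro-spaces}, J. London Math. Soc. \textbf{83} (2011).

\bibitem{PR} G. Prasad and A. Rapinchuk, \emph{Developments on the congruence subgroup problem after the work of Milnor, Bass and Serre}, in: Collected papers of John Milnor, V, Amer. Math. Soc., 2010.

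\bibitem{Sch} C. Scheiderer, \emph{Farrell cohomology and Brown theorems for profinite groups}, Manuscripta Math. \textbf{91} (1996).

\bibitem{Se1} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Se2} J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis}, Topology \textbf{3} (1965).

\bibitem{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{To} E. Toinet, \emph{Conjugacy $p$-separability of right-angled Artin groups and applications}, Groups Geom. Dyn. \textbf{7} (2013).

\bibitem{Wa} R. Wade, \emph{Johnson homomorphisms and actions of higher-rank lattices on right-angled Artin groups}, J. London Math. Soc. \textbf{88} (2013).

\bibitem{We} S. Weinberger, \emph{$\SL(n,\Z)$ cannot act on small tori}, in: Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{Wi} D. Witte, \emph{Arithmetic groups of higher $\Q$-rank cannot act on $1$-manifolds}, Proc. Amer. Math. Soc. \textbf{122} (1994).

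\bibitem{Ye} S. Ye, \emph{The action of matrix groups on aspherical manifolds}, Algebr. Geom. Topol. \textbf{18} (2018).

\end{thebibliography}

\end{document}
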